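\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, a4wide, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title[Markov dynamics for the $q$-$zw$ measures]{Markov dynamics for the $q$-$zw$ measures and their Macdonald deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
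We construct reversible Feller processes for the $q$-$zw$ measures of Gorin and Olshanski, and for their $(q,t)$-deformations, in the principal and complementary series. The generators come from second-order $q$-difference operators on a two-sided $q$-lattice whose polynomial eigenfunctions are not complete. By also using non-polynomial solutions we determine the spectral gap. It does not depend on $t$, and it is the same for every finite or infinite number of particles.
\end{abstract}

\maketitle

\section{Introduction}
The integrand of a beta-type integral is often the stationary law of a natural Markov process. For Euler's integral this process is the Jacobi diffusion. Askey's $q$-beta integral has an infinite-dimensional relative, the $q$-$zw$ measure of Gorin and Olshanski \cite{GO}, which is the $q$-analog of the spectral measure in harmonic analysis on $U(\infty)$. Olshanski \cite{O21b} extended it to two Macdonald parameters $(q,t)$. In this paper we construct Markov processes for these measures. We begin with the definitions.

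We fix $q,t\in(0,1)$ and $z_-<0<z_+$, and we put $\N=\{0,1,2,\dots\}$ and $\R_q=z_-q^\Z\cup z_+q^\Z$. Our notation for $q$-shifted factorials and $q$-integrals is that of \cite{GR}. A \emph{configuration} is a set of particles
\[
X=\{x_1^+,x_2^+,\dots\}\cup\{x_1^-,x_2^-,\dots\},\qquad x_1^\pm\in z_\pm q^\Z,\quad x^\pm_{i+1}\in tq^\N x_i^\pm,
\]
where each of the two sequences may be empty, finite or infinite. For $t=q$ these are the bounded subsets of $\R_q$. For $1\le N\le\infty$, let $E_N$ be the set of configurations with at most $N$ particles, and $\Om_N$ the set of those with exactly $N$. We set $x_i^\pm=0$ for a missing particle, and give $E_N$ the weakest topology that makes all $x_i^\pm$ continuous. Then $E_N$ is locally compact.

Throughout, $a,b,c,d$ are complex parameters such that $cd\neq0$,
\begin{equation}\label{eq:parameters}
(1-ax)(1-bx)>0,\quad (1-cx)(1-dx)>0\quad\text{for } x\in t^\Z\R_q,\qquad \rho:=\frac{ab}{qcd}<1.
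\end{equation}
This includes the principal series ($a=\overline b$ and $c=\overline d$ non-real), the complementary series (at least one of the pairs is real), and the case $a=b=0$. For $N<\infty$ the measures of \cite{GO,O21b} are
\begin{equation}\label{eq:M}
M_N(X)=\frac{V_{q,t}(X)}{Z_N}\prod_{x\in X}w_N(x),\quad X\in\Om_N,\qquad
w_N(x)=|x|\frac{(ax,bx;q)_\infty}{(ct^{1-N}x,dt^{1-N}x;q)_\infty},
\end{equation}
where $Z_N$ makes the total mass equal to $1$. The factor $V_{q,t}$ is positive on $\Om_N$ and does not depend on $a,b,c,d$. It equals $\prod_{i\ne j}\prod_{r=0}^{k-1}|x_i-q^rx_j|$ if $t=q^k$, see \cite[\S5]{O21b} for general $t$. As $N\to\infty$ the measures $M_N$ converge weakly to a probability measure $M_\infty$ on $\Om_\infty$. For $t=q$ this is the $q$-$zw$ measure. The measures are connected by canonical Markov kernels $\La^N_K$, called \emph{links}, which we recall in Section \ref{sect:links}.

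We write $G(x)=(1-cx)(1-dx)$ and $H(x)=(1-ax/q)(1-bx/q)$. For $N<\infty$ we consider the second-order $q$-difference operator
\begin{equation}\label{eq:L}
(L_Nf)(X)=\sum_{i=1}^N A_i(X)\big(f(\dots,qx_i,\dots)-f(X)\big)+B_i(X)\big(f(\dots,x_i/q,\dots)-f(X)\big),
\end{equation}
with
\[
A_i(X)=\frac{t^{2N-2}G(t^{1-N}x_i)}{cd\,x_i^2}\,\pi_i^-(X),\qquad
B_i(X)=\frac{qH(x_i)}{cd\,x_i^2}\,\pi_i^+(X),\qquad
\pi_i^\pm(X)=\prod_{j\ne i}\frac{x_i-t^{\pm1}x_j}{x_i-x_j}.
\]
This is Stokman's operator for the multivariable big $q$-Jacobi polynomials \cite{St}. It preserves the algebra $\cP_N$ of symmetric polynomials in $N$ variables, and it has a limit $L_\infty$ on the algebra $\cP_\infty$ of symmetric functions. For $N\le\infty$, let $\cG_N$ be the closure of $\{(p,L_Np)\mid p\in\cP_N\}$ in $C(E_N)\times C(E_N)$ with respect to uniform convergence on compact sets.

\begin{thm}\label{thm:process}
Let $1\le N\le\infty$.
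\begin{enumerate}[(i)]
\item $\cG_N$ is the graph of an operator, again denoted by $L_N$. Its restriction to the functions $f$ with $f,L_Nf\in C_0(E_N)$ generates a conservative Feller semigroup $T_N(s)$ on $C_0(E_N)$.
\item $T_N(s)\La^N_K=\La^N_KT_K(s)$ for $K<N$.
\item $M_N$ is reversible for $T_N(s)$. For all $X\in E_N$ and $f\in C_0(E_N)$ we have $T_N(s)f(X)\to\int f\,dM_N$ as $s\to\infty$. In particular, $M_N$ is the only stationary probability measure.
\end{enumerate}
\end{thm}

By (iii) the semigroup extends to a self-adjoint contraction semigroup on $L^2(M_N)$. Its spectral gap is the largest $\la$ such that $\|T_N(s)f\|\le e^{-\la s}\|f\|$ for all $s\ge0$ and all $f$ with mean zero. We put $\xi_*=\max\{a/c,a/d,b/c,b/d\}$ if all four parameters are real, and $\xi_*=0$ otherwise.

\begin{thm}\label{thm:gap}
For every $1\le N\le\infty$ the spectral gap equals
\begin{equation}\label{eq:gap}
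\la=(1-\xi)\Big(1-\frac\rho\xi\Big)>0,\qquad \xi=\max\{q,\sqrt\rho,\xi_*\}.
\end{equation}
In particular, in the principal series the gap is $(1-q)(1-\rho/q)$ if $\rho\le q^2$, and $(1-\sqrt\rho)^2$ if $q^2\le\rho<1$.
\end{thm}

For the classical $zw$-measures, Feller processes were constructed by Borodin and Olshanski \cite{BO}, by lifting finite systems through the links. We use their method for the passage to $N=\infty$. The construction of such dynamics for the $q$-$zw$ measures was set as a goal in \cite{O16}, where the Feller property of the links is proved for $t=q$ as a preparation. The closest earlier result is that of Olshanski \cite{O25}, who constructed the processes for all $(q,t)$ in the \emph{degenerate} series. There the particles are confined to a fixed interval, the state space is compact, and the polynomial eigenfunctions span a dense subspace. To our knowledge the principal and complementary series have remained open, also for $t=q$. In these series the polynomials are unbounded, and $M_1$ has only finitely many moments.

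The idea we use to get past this comes from Groenevelt \cite{G15}, who studied $L_1$ for $a=b=0$. In that case the polynomial eigenfunctions are the Al-Salam--Carlitz II polynomials, and they are not complete in $L^2(M_1)$. He defines the operator by matching conditions at the origin, and finds the missing spectrum among the other solutions that satisfy these conditions. The one-particle operator with general $a,b$ is analyzed in the same way in \cite{G09}, so the case $N=1$ of Theorem \ref{thm:gap} is essentially known. In the definition of $\cG_N$ the polynomials likewise serve only to fix the behavior at the origin. When $\rho>q^2$ the gap is not attained on a polynomial, and we obtain it by lifting a non-polynomial one-particle solution, or supersolution, through the links. For this we also use the coupling of attractive particle systems \cite{Lig} and the coupling method for spectral gaps \cite{Chen}. We do not determine the remainder of the spectrum.

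The paper is organized as follows. In Section \ref{sect:links} we state the results we use from the literature and derive some properties of the links. Section \ref{sect:finite} is about $N<\infty$. In \S\ref{ssec:L} we prove two maximum principles, in \S\ref{ssec:semigroup} we construct the semigroup and prove reversibility, in \S\ref{ssec:eigenfunctions} we find the one-particle functions, and in \S\ref{ssec:gap} we bound the gap from below. In Section \ref{sect:infinite} we let $N\to\infty$ and show that the bound is sharp.

\section{Configurations and links}\label{sect:links}
For $R\in\N$, the \emph{box} $E_N^R$ consists of the configurations in $E_N$ that lie in $[z_-q^{-R},z_+q^{-R}]$. Boxes are compact and open, and we write $\chi_R$ for the indicator function. The elements of $\cP_N$ are continuous on $E_N$ and separate points, so $\cP_N$ is dense in $C(E_N^R)$. We write $p_k=\sum_{x\in X}x^k$.

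For a partition $\nu$ of length at most $N$, let $P_{\nu|N}\in\cP_N$ be the Macdonald polynomial \cite[Ch.~VI]{Mac}, and let
\[
\widetilde P_{\nu|N}=P_{\nu|N}\Big/\prod_{(i,j)\in\nu}(1-q^{j-1}t^{N+1-i}),\qquad t^\infty=0.
\]
We rely on the following results of Stokman and Olshanski. The \emph{degenerate series} is given by $a=q^{R+1}/z_+$, $b=q^{R+1}/z_-$ and $c=\overline d\notin\R$. For these parameters \eqref{eq:M} defines a probability measure with support $E_N^R$.

\begin{prop}\label{prop:known}\
\begin{enumerate}[(i)]
\item For $K<N\le\infty$ there are Markov kernels $\La^N_K$ from $E_N$ to $E_K$ with $\La^N_K\La^K_J=\La^N_J$ and $\La^N_K\widetilde P_{\nu|K}=\widetilde P_{\nu|N}$. The measure $\La^N_K(X,\cdot)$ is concentrated on configurations lying in the smallest closed interval that contains $X$ and $0$.
\item If probability measures $m_N$ on $\Om_N$, $N<\infty$, satisfy $m_N\La^N_K=m_K$, then they converge weakly on $E_\infty$ to a probability measure $m_\infty$ on $\Om_\infty$, and $m_\infty\La^\infty_K=m_K$.
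\item There are numbers $\ell(\nu,\mu)$, independent of $N$, such that $L_N\widetilde P_{\nu|N}=\sum_{\mu\subseteq\nu}\ell(\nu,\mu)\widetilde P_{\mu|N}$.
\item In the degenerate series $L_N$ is symmetric on $\cP_N$ with respect to $M_N$. In the principal series $Z_N<\infty$.
\end{enumerate}
\end{prop}
Parts (i) and (ii) are \cite[Theorems A, B, C]{O21a}, with the kernels extended from $\Om_N$ to $E_N$ by continuity. For (iv) see \cite{St} and \cite[\S5]{O21b}. In the degenerate series, (iii) holds because the big $q$-Jacobi polynomials are eigenfunctions of $L_N$ \cite{St}, and neither the eigenvalues nor the suitably normalized expansions in the $\widetilde P_{\mu|N}$ depend on $N$, see \cite[\S3]{O21b} and \cite[\S6]{O25}. Since $cd\,L_N$ is polynomial in $a,b,c,d$, it then holds for all parameters.

We define $L_\infty$ by the formula in (iii), and we let $\La^N_N$ be the identity. Note that
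\begin{equation}\label{eq:ratio w}
\frac{w_N(x/q)}{w_N(x)}=\frac{H(x)}{q\,G(t^{1-N}x/q)}=\rho t^{2N-2}+\mathcal O(1/x),\qquad |x|\to\infty.
\end{equation}
On the finitely many $q$-lattices that carry $\Om_N$, the weight $w_N$ is therefore bounded by a multiple of a principal series weight with larger $\rho$. So $Z_N<\infty$ whenever \eqref{eq:parameters} holds. The relation $M_N\La^N_K=M_K$, which is proved in \cite{O21b} for the principal and complementary series, will be obtained for all parameters \eqref{eq:parameters} in Corollary \ref{cor:intertwining}.

The links preserve boxes, so by polynomial approximation $\La^N_K:C(E_K)\to C(E_N)$ is continuous for uniform convergence on compact sets. By (i) and (iii),
\begin{equation}\label{eq:intertwining}
(f,g)\in\cG_K\quad\Longrightarrow\quad(\La^N_Kf,\La^N_Kg)\in\cG_N.
\end{equation}
For $f\in C(E_K)$, $g\in C(E_\infty)$ and $p\in\cP_\infty$ we obtain in the same way, as $N\to\infty$,
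\begin{equation}\label{eq:limits}
\sup_{E^R_N}|\La^N_Kf-\La^\infty_Kf|\to0,\qquad
\sup_{E^R_\infty}|\La^\infty_N(g|_{E_N})-g|\to0,\qquad
\sup_{E^R_N}|L_Np-L_\infty p|\to0.
\end{equation}

Let $\phi(T,y)=(Tuy;q)_\infty/(uy;q)_\infty$, where $u$ is an auxiliary variable. The $q$-binomial theorem and the generating function for the one-row Macdonald polynomials give, for small $u$,
\begin{equation}\label{eq:generating}
\int\phi(t^N,y)\,\La^N_1(X,dy)=\prod_{x\in X}\phi(t,x).
\end{equation}

\begin{lemma}\label{lem:Feller}
$\La^N_K$ maps $C_0(E_K)$ into $C_0(E_N)$.
\end{lemma}
\begin{proof}
We must show that $\La^N_K(X,E_K^R)\to0$ as $X\to\infty$. Since $\La^N_K(X,E_K^R)\le\La^N_1(X,E_1^R)$, we may take $K=1$. By analytic continuation \eqref{eq:generating} holds for $u\in i\R\setminus\{0\}$. For such $u$ and $0\le T<1$ we have $|\phi(T,y)|\le1$, and $\phi(T,y)\to0$ as $|y|\to\infty$. So a vague limit point $\mu$ of $\La^N_1(X,\cdot)$, as $X\to\infty$, satisfies $\int\phi(t^N,y)\,d\mu(y)=0$. Letting $u\to0$ gives $\mu=0$.
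\end{proof}

For the rest of this section $N<\infty$. We write a configuration as a vector $x_1\ge\dots\ge x_N$, with zeros for the missing particles. Then $E_N$ is the countable closed subset of $\R^N$ given by
\begin{equation}\label{eq:EN}
x_i\in z_+t^{i-1}q^\Z\cup\{0\}\cup z_-t^{N-i}q^\Z,\qquad x_{i+1}\le\min(tx_i,x_i/t).
\end{equation}
The points of $\Om_N$ are isolated, and they are dense in $E_N$. We order $E_N$ coordinatewise. It is closed under the coordinatewise minimum $X\wedge Y$. A \emph{jump} is a pair $X,Y\in\Om_N$ that differ in one coordinate, by a factor $q^{\pm1}$. It is called \emph{upward} if $X\le Y$.

\begin{lemma}\label{lem:monotone}
A continuous function on $E_N$ that does not decrease along upward jumps is nondecreasing.
\end{lemma}
\begin{proof}
Let $X\le Y$. By slightly lowering the zeros of $X$ and raising those of $Y$ we may assume that $X,Y\in\Om_N$. Raise $x_1$ step by step to $y_1$, then $x_2$ to $y_2$, and so on. By \eqref{eq:EN} this path stays in $E_N$. It consists of upward jumps and passages through $0$, and the latter are covered by continuity.
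\end{proof}

We denote by $\cC_N$ the space of restrictions to $E_N$ of smooth symmetric functions on $\R^N$, and by $\cC_N^c$ the subspace of compactly supported functions. The latter contains $\chi_R$ and the indicators of the points of $\Om_N$, and it is dense in $C_0(E_N)$. A function on $E_1$ that agrees with an analytic function near $0$ belongs to $\cC_1$. Let $(D_qf)(x)=\frac{f(x)-f(qx)}{(1-q)x}$.

\begin{lemma}\label{lem:derivative}
For every jump $X,Y$ there is a probability measure $\mu$ on $\R_q$, concentrated in the smallest closed interval containing $X$, $Y$ and $0$, such that
\[
\La^N_1f(Y)-\La^N_1f(X)=\frac{1-t}{1-t^N}\big(p_1(Y)-p_1(X)\big)\int D_qf\,d\mu,\qquad f\in\cC_1.
\]
\end{lemma}
\begin{proof}
We may assume that $Y$ is obtained by replacing $x_i$ with $qx_i$. Put $t_i=qt$, and $t_j=t$ for $j\ne i$. It suffices to find $\mu$ with
\begin{equation}\label{eq:mixture}
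\prod_{j=1}^N\phi(t_j,x_j)=\int\phi(qt^N,y)\,d\mu(y).
\end{equation}
Indeed, $\phi(T,y)-\phi(T,qy)=(1-T)uy\,\phi(qT,y)$, so \eqref{eq:generating} and \eqref{eq:mixture} give the assertion for $f=\phi(t^N,\cdot)$. Expanding in $u$ gives it for polynomials, and $C^1$-approximation gives it for $f\in\cC_1$.

Let $T,T'\in(0,1)$, $m\in\N$ and $y_-<0<y_+$. The $q$-Saalsch\"utz sum \cite[(II.12)]{GR} and Sears' $q$-integral \cite[(2.10.18)]{GR} can be written as
\begin{align}
\phi(T,y)\phi(T',Tyq^m)&=\sum_{k=0}^m\frac{(q;q)_m(T';q)_k(T;q)_{m-k}\,T^k}{(q;q)_k(q;q)_{m-k}(TT';q)_m}\,\phi(TT',yq^k),\label{eq:merge1}\\
\phi(T,y_+)\phi(T',y_-)&=C\int_{y_-}^{y_+}\phi(TT',y)\frac{(qy/y_-,qy/y_+;q)_\infty}{(Ty/y_-,T'y/y_+;q)_\infty}\,d_qy,\label{eq:merge2}
\end{align}
with $C>0$ independent of $u$. The weights on the right are positive, and setting $u=0$ shows that they have total mass $1$.

Since $X,Y\in\Om_N$, consecutive positive particles satisfy $x_{j+1}\in t_jx_jq^\N$. We merge their factors by \eqref{eq:merge1}, starting from the outermost one. At each stage the next particle lies in $Tyq^\N$, where $\phi(T,y)$ is the factor obtained so far, because $k\le m$ in \eqref{eq:merge1}. We do the same for the negative particles. If both signs occur, we finish with \eqref{eq:merge2}. This gives \eqref{eq:mixture}.
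\end{proof}

\section{Finitely many particles}\label{sect:finite}
In this section $N<\infty$, except in Lemma \ref{lem:max}. Constants may depend on $N$.

\subsection{The second-order $q$-difference operator}\label{ssec:L}
On $\Om_N$ all factors of $\pi_i^\pm$ are nonnegative, and one of them vanishes exactly when the corresponding move in \eqref{eq:L} would violate \eqref{eq:EN}. So
\[
(L_Nf)(X)=\sum_Yr(X,Y)\big(f(Y)-f(X)\big),\qquad X\in\Om_N,
\]
where the sum is over the jumps from $X$, and the rates $r(X,Y)$ are positive. From the standard identity $\sum_i\pi_i^\pm=\sum_{k=0}^{N-1}t^{\pm k}$ we see that $\pi_i^\pm$ is bounded, so
\begin{equation}\label{eq:rates}
0\le A_i,B_i\le C(1+x_i^{-2}).
\end{equation}
If $(f,g)\in\cG_N$, then $g=L_Nf$ on the dense set $\Om_N$. Hence $\cG_N$ is the graph of an operator, whose domain we call $\cD_N$.

\begin{lemma}\label{lem:smooth}
We have $\cC_N\subset\cD_N$. Moreover $\sup_{E_N^R}|L_Nf|\le C_R\|f\|$, where $\|f\|$ is the $C^2$-norm on a cube $[-r,r]^N$ containing $E_N^{R+1}$.
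\end{lemma}
\begin{proof}
Let $X\in\Om_N\cap E_N^R$. By Taylor's formula and \eqref{eq:rates},
\[
(L_Nf)(X)=\sum_i\beta_i\,\partial_if(X)+\mathcal O(\|f\|),\qquad \beta_i=(1-q)x_i(B_i/q-A_i)=\mathcal O(1/|x_i|).
\]
The sum $\sum_i\beta_i=L_Np_1$ is a polynomial, so it is bounded. Let $x_m$ be a coordinate of least modulus. As $f$ is symmetric, $|\partial_if-\partial_mf|\le C\|f\|\,|x_i-x_m|\le2C\|f\|\,|x_i|$. This proves the estimate on $\Om_N$. The lemma follows by approximating $f$ by symmetric polynomials in $C^2$ on cubes.
\end{proof}
For $N=1$ the functions in $\cC_1$ satisfy the matching conditions $f(0^+)=f(0^-)$ and $f'(0^+)=f'(0^-)$ of \cite{G15}.

In the next two lemmas a small linear perturbation moves the extremum away from the origin, where the rates are singular.

\begin{lemma}\label{lem:max}
Let $N\le\infty$ and $(f,g)\in\cG_N$, and assume $\limsup_{X\to\infty}f(X)<\sup f$. Then $f$ has a maximum point $X$ with $g(X)\le0$.
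\end{lemma}
\begin{proof}
Choose $R$ such that the supremum of $f$ outside $E_N^R$ is less than $\sup f$, and choose $f_n\in\cP_N$ with $(f_n,L_Nf_n)\to(f,g)$.

Let $N<\infty$. Since $E_N$ is countable, we can add $\eps_np_1$ to $f_n$, with $\eps_n\to0$, so that no first-order partial derivative of $f_n$ vanishes at a point of $E_N$. For large $n$ the maximum of $f_n$ on $E_N^{R+1}$ is attained at some $X_n\in E_N^R$. A zero coordinate of $X_n$ could be replaced by arbitrarily small numbers of either sign, which would force a partial derivative to vanish. So $X_n\in\Om_N$. All jumps from $X_n$ stay in $E_N^{R+1}$, hence $L_Nf_n(X_n)\le0$. Any limit point of $(X_n)$ has the required properties.

For $N=\infty$ we apply this argument to $f_n$ on $E_{N_n}^{R+1}$. By \eqref{eq:limits} we can let $N_n\to\infty$ so fast that $L_{N_n}f_n-L_\infty f_n\to0$ uniformly on $E_{N_n}^R$. Since the finite configurations are dense, a limit point of $(X_n)$ is a maximum point of $f$.
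\end{proof}

\begin{lemma}\label{lem:comparison}
Let $f,g\in\cD_N$, and assume that $f(X)-g(Y)$ tends to $-\infty$ at infinity on $\{(X,Y)\in E_N^2\mid X\le Y\}$. Then on this set it has a maximum point with $L_Nf(X)\le L_Ng(Y)$.
\end{lemma}
\begin{proof}
Approximate $f,g$ by polynomials $f_n,g_n$, and put
\[
\Phi(X,Y)=f_n(X)-g_n(Y)+\eps_n\big(p_1(X)+p_1(Y)\big).
\]
We choose $\eps_n\to0$ so that none of $\partial\Phi/\partial x_i$, $\partial\Phi/\partial y_j$ and $\partial\Phi/\partial x_i+\partial\Phi/\partial y_j$ vanishes on $E_N^2$. As before, for large $n$ the maximum of $\Phi$ over the ordered pairs in a large box $E_N^{R+1}$ is attained at a pair $X\le Y$ in $E_N^R$.

We claim that $X,Y\in\Om_N$. Let $\alpha$ be the derivative of $\Phi$ with respect to a zero coordinate of $X$, and $\beta$ that with respect to a zero coordinate of $Y$, if these exist. By symmetry they do not depend on the coordinate chosen. Suppose $X$ has a zero. Its last zero can be lowered, so $\alpha>0$. Its first zero $x_i$ can then not be raised on its own, so $y_i=0$, and this is the first zero of $Y$. Raising $x_i$ and $y_i$ together shows that $\alpha+\beta<0$. In the same way, if $Y$ has a zero then so has $X$, and $\alpha+\beta>0$. This proves the claim.

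Let $r_i^\uparrow$ and $r_i^\downarrow$ be the rates for raising and lowering the $i$th coordinate. On either side of $x$, the factor
\[
\frac{x-t^{\pm1}y}{x-y}=t^{\pm1}+\frac{(1-t^{\pm1})x}{x-y}
\]
is increasing in $y$ if $(1-t^{\pm1})x>0$, which is the case for an upward jump, and decreasing otherwise. Hence
\[
r_i^\uparrow(X)\le r_i^\uparrow(Y),\qquad r_i^\downarrow(X)\ge r_i^\downarrow(Y)\qquad\text{if }x_i=y_i.
\]
For such $i$ we raise both coordinates at rate $r_i^\uparrow(X)$, lower both at rate $r_i^\downarrow(Y)$, raise $y_i$ alone at rate $r_i^\uparrow(Y)-r_i^\uparrow(X)$, and lower $x_i$ alone at rate $r_i^\downarrow(X)-r_i^\downarrow(Y)$. If $x_i<y_i$ we move the two coordinates separately. All these moves preserve the order. So $L_N(f_n+\eps_np_1)(X)-L_N(g_n-\eps_np_1)(Y)$ is a nonnegative combination of increments of $\Phi$ from its maximum point, and it is therefore nonpositive. Now let $n\to\infty$ along a subsequence.
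\end{proof}

\subsection{The semigroup}\label{ssec:semigroup}
Let $W=1+p_2$. Since $L_NW$ has degree at most two, $|L_NW|\le CW$. Along a jump $W(Y)\ge q^2W(X)$, and $\sum_Yr(X,Y)(W(Y)-W(X))^2\le CW(X)^2$ by \eqref{eq:rates}. Using
\[
\frac1{W'}-\frac1W=-\frac{W'-W}{W^2}+\frac{(W'-W)^2}{W^2W'}
\]
we find $\om_0>0$ such that
\begin{equation}\label{eq:Lyapunov}
L_NW\le\om_0W,\qquad L_N(1/W)\le\om_0/W.
\end{equation}

We will compare $L_N$ on a box $E_N^R$ with an operator from the degenerate series. Put $\hat a=q^{R+1}/z_+$ and $\hat b=q^{R+1}/z_-$, and choose non-real conjugate numbers $\hat c,\hat d$ with
\begin{equation}\label{eq:matching}
\hat a+\hat b+t^{1-N}(\hat c+\hat d)=a+b+t^{1-N}(c+d).
\end{equation}
Let $\hat L$ be the operator \eqref{eq:L} with $G,H$ replaced by the corresponding $\hat G,\hat H$, and with the same constant $1/cd$. Its rates $\hat r$ are positive for jumps inside the box and zero for jumps that leave it. So $\hat L$ acts on functions on $E_N^R$, and Lemmas \ref{lem:smooth} and \ref{lem:max} hold for it with the same proofs.

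\begin{prop}\label{prop:semigroup}
Theorem \ref{thm:process}(i) holds for $N<\infty$, and $\cC_N^c$ is a core for the generator.
\end{prop}
\begin{proof}
The part of $L_N$ in $C_0(E_N)$ is closed and densely defined, and it is dissipative by Lemma \ref{lem:max}. By the Hille--Yosida theorem \cite[Ch.~1]{EK} it generates a contraction semigroup with core $\cC_N^c$, provided that $(\om-L_N)\cC_N^c$ is dense for some $\om>0$. Lemma \ref{lem:max} then also shows that the resolvent, and hence the semigroup, is positive.

We first work on a box. Identify $C(E_N^R)$ with the functions vanishing outside $E_N^R$, and define $L^Rf=\chi_RL_Nf$ for $f\in\chi_R\cC_N$. Both $L^R$ and $\hat L$ are dissipative on this space. Since $\hat L$ preserves the finite-dimensional spaces of polynomials of bounded degree, $\om-\hat L$ maps each of them onto itself. So, as in \cite{O25}, the closure of $\hat L$ generates a semigroup on $C(E_N^R)$.

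Put $h=e^{\kappa p_1}$ with $\kappa=(\hat a+\hat b-a-b)/(1-q)$. By \eqref{eq:matching},
\[
\hat G(t^{1-N}x)e^{\kappa(q-1)x}-G(t^{1-N}x)=\mathcal O(x^2),\qquad
\hat H(x)e^{\kappa(q^{-1}-1)x}-H(x)=\mathcal O(x^2).
\]
Hence $r(X,Y)-\hat r(X,Y)h(Y)/h(X)$ is bounded for $X$ in the box. Now
\[
h^{-1}\hat L(hf)(X)=\sum_Y\hat r(X,Y)\frac{h(Y)}{h(X)}\big(f(Y)-f(X)\big)+\frac{\hat Lh(X)}{h(X)}f(X),
\]
and $\hat Lh/h$ is bounded by Lemma \ref{lem:smooth}. So $L^R-h^{-1}\hat Lh$ is a bounded operator. By the bounded perturbation theorem the closure of $L^R$ generates a semigroup. As $L^R$ is dissipative, $\om-L^R$ has dense range for every $\om>0$.

Next fix $\om>\om_0$ and a compactly supported continuous $g$, say $|g|\le C/W$. For large $R$ choose $f_R\in\chi_R\cC_N$ with $|(\om-L_N)f_R-g|\le1/(RW)$ on the box. Then
\[
|f_R|\le C'/W,\qquad C'=(C+1)/(\om-\om_0).
\]
Otherwise $\psi=\pm f_R-C'/W$ has a positive maximum, necessarily in the box. At the point given by Lemma \ref{lem:max} we would have $0<\om\psi\le(\om-L_N)\psi\le0$, by \eqref{eq:Lyapunov}.

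Outside the box, $L_Nf_R$ only involves jumps from $z_\pm q^{-R-1}$ to $z_\pm q^{-R}$. By \eqref{eq:rates} their rates are bounded uniformly in $R$, so $L_Nf_R=\mathcal O(q^{2R})$ there. We conclude that $(\om-L_N)f_R\to g$ uniformly.

Finally, $L_N\chi_R$ is uniformly bounded and tends to $0$ pointwise. Letting $R\to\infty$ in $T_N(s)\chi_R-\chi_R=\int_0^sT_N(s')L_N\chi_R\,ds'$ shows that the semigroup is conservative.
\end{proof}

The following Green formula says that there are no boundary terms at the origin. For $N=1$ it corresponds to the equality of the Casorati determinants at $0^+$ and $0^-$ in \cite{G15}. For a jump $X,Y$ we write $\nabla f=f(Y)-f(X)$ and $m(X,Y)=M_N(X)r(X,Y)$.

\begin{prop}\label{prop:Green}
We have $m(X,Y)=m(Y,X)$, and
\begin{equation}\label{eq:Green}
\int g\,L_Nf\,dM_N=-\frac12\sum_{X,Y}m(X,Y)\,\nabla f\,\nabla g,\qquad f,g\in\cC_N^c.
\end{equation}
Consequently $M_N$ is reversible and stationary for $T_N(s)$.
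\end{prop}
\begin{proof}
Choose $R$ such that $f$ and $g$ vanish outside $E_N^{R-1}$. Let $\hat M$ be the measure with the hatted parameters, and put $\hat m(X,Y)=\hat M(X)\hat r(X,Y)$. By Proposition \ref{prop:known}(iv) and Lemma \ref{lem:smooth}, $\hat L$ is symmetric on $\chi_R\cC_N$ with respect to $\hat M$. Applying this to indicators of points shows that $\hat m$ is symmetric. Expanding $\int\hat L(fg)\,d\hat M=0$ gives \eqref{eq:Green} for $\hat L$.

If $Y$ is obtained from $X$ by $x\mapsto x/q$, then both $r(X,Y)/r(Y,X)$ and $M_N(Y)/M_N(X)$ equal $H(x)/G(t^{1-N}x/q)$ times a factor independent of $a,b,c,d$, see \eqref{eq:ratio w}. So the symmetry of $\hat m$ implies that of $m$.

On the box we have $M_N=U\hat M$, where $U$ is a constant times $\prod_iw_N(x_i)/\hat w_N(x_i)$. The quotient of the weights is analytic near $0$, so $Ug\in\cC_N^c$. For jumps inside the box $r/\hat r=1+\mathcal O(|X-Y|)$, so
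\[
k(X,Y):=m(X,Y)-U(X)\hat m(X,Y)=\mathcal O\big(\hat m(X,Y)|X-Y|\big).
\]
Also $\nabla f=\mathcal O(|X-Y|)$, and $\sum\hat m(X,Y)|X-Y|^2<\infty$ by \eqref{eq:rates}. The first sum below therefore converges absolutely, and we may symmetrize it:
\[
\int g\,L_Nf\,dM_N-\int Ug\,\hat Lf\,d\hat M=\sum_{X,Y}k(X,Y)g(X)\nabla f
=\frac12\sum_{X,Y}\big(\hat m\,\nabla(Ug)-m\,\nabla g\big)\nabla f.
\]
Adding the Green formula for $\hat L$ gives \eqref{eq:Green}. So the generator is symmetric on a core, and hence $T_N(s)$ is symmetric. Stationarity follows because $T_N(s)$ is conservative.
\end{proof}

\subsection{Eigenfunctions}\label{ssec:eigenfunctions}
We now take $N=1$. From here on $\xi$ and $\la$ are given by \eqref{eq:gap}.

\begin{lemma}\label{lem:factorization}
We have $\xi<1$, so $\la>0$. There are real quadratic polynomials $S_1,S_2$ with constant term $1$, positive on $\R_q$, such that $S_1S_2\ge GH$ on $\R$ and
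\begin{equation}\label{eq:S}
S_1(x)+q^{-1}S_2(qx)=G(x)+q^{-1}H(qx)-\la cd\,x^2.
\end{equation}
The leading coefficient of $S_2$ is $cd\xi/q$. If $\xi>\sqrt\rho$, then $S_1S_2=GH$.
\end{lemma}
\begin{proof}
In each of the following cases \eqref{eq:S} is checked by comparing coefficients.

If $\xi=q$ we take $S_1=H$ and $S_2=G$.

Suppose $\xi=\xi_*>\max\{q,\sqrt\rho\}$. The parameters are real and of the same sign, which we may take to be positive. Say $a\ge b$ and $c\ge d$, so $\xi=a/d$. We take
\[
S_1(x)=(1-dx)(1-bx/q),\qquad S_2(x)=(1-cx)(1-ax/q).
\]
From $\xi>q$ and $b/(qc)=\rho/\xi<1$ we see that the intervals $[d,c]$ and $[b/q,a/q]$ overlap. By \eqref{eq:parameters} their union contains no point $1/x$ with $x\in\R_q$. So $S_1,S_2>0$ on $\R_q$. It also follows that $a/(qd)<1/q$, that is, $\xi<1$.

Suppose finally that $\xi=\sqrt\rho>q$. With $\te=(\xi-q)/(1-q)\in(0,1)$ we take
\[
S_1(x)=\te\,G(x)+(1-\te)H(qx/\xi),\qquad S_2(x)=(1-\te)G(x)+\te\,H(x/\xi).
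\]
Using $ab=qcd\xi^2$ and $\te+(1-\te)q=\xi$, one finds that $S_1S_2-GH=\te(1-\te)\Delta x^2$, where
\begin{align*}
\Delta&=\frac1q\Big[cd(1-q)^2+\Big(c+d-\frac{a+b}\xi\Big)\Big(q(c+d)-\frac{a+b}\xi\Big)\Big]\\
&=\frac{cd}q\Big(1-\frac a{c\xi}\Big)\Big(1-\frac a{d\xi}\Big)\Big(1-\frac b{c\xi}\Big)\Big(1-\frac b{d\xi}\Big).
\end{align*}
If one of the pairs of parameters is non-real, the four factors form two conjugate pairs. Otherwise they are nonnegative, since $\xi\ge\xi_*$. So $\Delta\ge0$, and $S_1S_2>0$ on $\R_q$. The polynomial $H$ can only be negative between two real zeros, and by \eqref{eq:parameters} their ratio lies in $(q,1/q)$. So $H(qx/\xi)$ and $H(x/\xi)$ are not both negative. At each point of $\R_q$ at least one of $S_1,S_2$ is therefore positive, and hence both are.
\end{proof}

We define
\begin{equation}\label{eq:varphi}
\gamma(x)=\prod_{k=1}^\infty\frac{G(q^kx)}{S_2(q^kx)},\qquad \varphi(x)=\int_0^x\gamma(y)\,d_qy.
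\end{equation}

\begin{prop}\label{prop:eigenfunction}
The functions $\varphi$ and $\psi=-(L_1+\la)\varphi$ belong to $\cC_1$. The $q$-derivative $D_q\varphi$ has a positive lower bound on each bounded subset of $\R_q$, and $D_q\psi\ge0$. If $\xi>\sqrt\rho$, then $\psi$ is constant and $\varphi\in L^2(M_1)$.
\end{prop}
\begin{proof}
The function $\gamma=D_q\varphi$ is positive on $\R_q$ and analytic near $0$, with $\gamma(0)=1$. So $\varphi$ is analytic near $0$. The same holds for $L_1\varphi$, which is meromorphic there and bounded on $\R_q$ near $0$. A direct computation gives
\[
cd\,x^2(D_qL_1\varphi)(x)=q^{-1}G(qx)\gamma(qx)+H(x)\gamma(x/q)-\big(G(x)+q^{-1}H(qx)\big)\gamma(x).
\]
Since $\gamma(x/q)=\gamma(x)G(x)/S_2(x)$, it follows from \eqref{eq:S} that
\[
cd\,x^2(D_q\psi)(x)=\gamma(x)\Big(S_1(x)-\frac{G(x)H(x)}{S_2(x)}\Big)\ge0.
\]
If $\xi>\sqrt\rho$ this vanishes, and $\psi$ is constant because it is continuous at $0$. Furthermore $\gamma(x/q)/\gamma(x)=q/\xi+\mathcal O(1/x)$, so $\varphi(z_\pm q^{-k})=\mathcal O(\xi^{-k})$ as $k\to\infty$. By \eqref{eq:ratio w}, $\varphi\in L^2(M_1)$ when $\rho<\xi^2$.
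\end{proof}

\begin{remark}
For $\xi=q$ we have $\varphi(x)=x$. For $\xi=a/d>\max\{q,\sqrt\rho\}$, the function $\varphi$ is an affine function of $(dx;q)_\infty/(ax;q)_\infty$, so it gives an eigenfunction that complements the polynomials. The value $-(1-\sqrt\rho)^2$ is the upper end of the continuous spectrum of $L_1$, cf.~\cite{G09}.
\end{remark}

\subsection{The spectral gap}\label{ssec:gap}
We lift $\varphi$ to $N$ particles by setting $F=\La^N_1\varphi$. By \eqref{eq:intertwining}, $F\in\cD_N$ and $L_NF=-\la F-\La^N_1\psi$. By Lemmas \ref{lem:monotone} and \ref{lem:derivative}, both $F$ and $\La^N_1\psi$ are nondecreasing. Let $[g]\in[0,\infty]$ be the least $C\ge0$ for which $CF+g$ and $CF-g$ are both nondecreasing.

\begin{prop}\label{prop:contraction}
For $g\in\cC_N^c$ we have $[g]<\infty$ and $[T_N(s)g]\le e^{-\la s}[g]$.
\end{prop}
\begin{proof}
Along upward jumps $|\nabla g|\le C\,\nabla p_1$, and $\nabla g=0$ unless the jump lies in a fixed box. In that box $\nabla F\ge\delta\,\nabla p_1$ for some $\delta>0$, by Lemma \ref{lem:derivative}. So $[g]<\infty$ by Lemma \ref{lem:monotone}.

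Now let $g\in C_0(E_N)$ with $[g]<\infty$, let $\om>\om_0$, and put $f=(\om-L_N)^{-1}g$. Consider
\[
v=\frac{[g]}{\om+\la}F\pm f,\qquad\text{so that}\qquad(\om-L_N)v=[g]F\pm g+\frac{[g]}{\om+\la}\La^N_1\psi.
\]
The right hand side is nondecreasing. For $\eps>0$ put
\[
\Phi(X,Y)=v(X)-v(Y)-\eps W(X)-\eps W(Y),\qquad X\le Y.
\]
Since $F$ is nondecreasing and $f$ is bounded, $\Phi\to-\infty$ at infinity. We apply Lemma \ref{lem:comparison} to $v-\eps W$ and $v+\eps W$. At the resulting maximum point,
\[
\om\Phi\le(\om-L_N)v(X)-(\om-L_N)v(Y)-\eps(\om-L_N)W(X)-\eps(\om-L_N)W(Y)\le0,
\]
by \eqref{eq:Lyapunov}. Letting $\eps\to0$ shows that $v$ is nondecreasing, so $[f]\le[g]/(\om+\la)$. The proposition now follows from $T_N(s)=\lim_{n\to\infty}(1-\frac snL_N)^{-n}$.
\end{proof}

\begin{cor}\label{cor:gap}
Theorem \ref{thm:process}(iii) holds for $N<\infty$, and the spectral gap is at least $\la$.
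\end{cor}
\begin{proof}
For $g\in\cC_N^c$ and arbitrary $X,Y\in E_N$, Proposition \ref{prop:contraction} gives
\begin{equation}\label{eq:decay}
|T_N(s)g(X)-T_N(s)g(Y)|\le e^{-\la s}[g]\big(F(X)+F(Y)-2F(X\wedge Y)\big).
\end{equation}
The left hand side is also bounded by $2\sup|g|$. Integrating in $Y$ against the stationary measure $M_N$ gives $T_N(s)g(X)\to\int g\,dM_N$. This extends to $C_0(E_N)$ by density.

If $g$ is supported on finitely many points of $\Om_N$ and has mean zero, then \eqref{eq:decay} gives $\int g\,T_N(s)g\,dM_N=\mathcal O(e^{-\la s})$. So the spectral measure of $g$ is supported in $(-\infty,-\la]$. Such $g$ are dense among the functions of mean zero in $L^2(M_N)$.
\end{proof}

\begin{cor}\label{cor:intertwining}
For $K<N<\infty$ we have $T_N(s)\La^N_K=\La^N_KT_K(s)$ and $M_N\La^N_K=M_K$.
\end{cor}
\begin{proof}
By \eqref{eq:intertwining} and Lemma \ref{lem:Feller} the link intertwines the generators, and hence the semigroups. So $M_N\La^N_K$ is stationary for $T_K(s)$, and it must equal $M_K$.
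\end{proof}

\section{Infinitely many particles}\label{sect:infinite}
By Corollary \ref{cor:intertwining} and Proposition \ref{prop:known}(ii) the limit $M_\infty$ exists, and $M_\infty\La^\infty_K=M_K$.

\begin{proof}[Proof of Theorem \ref{thm:process} for $N=\infty$]
By Lemma \ref{lem:Feller} the spaces $\La^\infty_KC_0(E_K)$ form an increasing sequence of subspaces of $C_0(E_\infty)$. Their union $\mathcal V$ is dense. Indeed, by \eqref{eq:limits} each $g\in C_0(E_\infty)$ is a bounded pointwise limit of elements of $\mathcal V$, so a finite signed measure that annihilates $\mathcal V$ is zero.

Let $\cG^0$ consist of the pairs in $\cG_\infty$ with both entries in $C_0(E_\infty)$. By \eqref{eq:intertwining} and Proposition \ref{prop:semigroup}, the domain of $\cG^0$ is dense, and $\{\om f-g\mid(f,g)\in\cG^0\}$ contains $\mathcal V$ for every $\om>0$.

Suppose $(0,v)\in\cG_\infty$, with $v>\delta>0$ on a nonempty open set. Choose $(f,g)\in\cG^0$ such that $f$ has a positive maximum that is attained only in this set. For large $k$ the pair $(f,g+kv)$ contradicts Lemma \ref{lem:max}. So $\cG_\infty$ is a graph.

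By Lemma \ref{lem:max} and the Hille--Yosida theorem, $\cG^0$ generates a positive contraction semigroup $T_\infty(s)$. It satisfies $T_\infty(s)\La^\infty_K=\La^\infty_KT_K(s)$ by \eqref{eq:intertwining}. Applying this to $\chi_R$ and letting $R\to\infty$ shows that it is conservative. For $f\in C_0(E_K)$, bounded convergence gives
\[
T_\infty(s)\La^\infty_Kf(X)=\La^\infty_KT_K(s)f(X)\to\int f\,dM_K=\int\La^\infty_Kf\,dM_\infty,\qquad s\to\infty.
\]
This extends from $\mathcal V$ to $C_0(E_\infty)$.

Finally, by \eqref{eq:limits} and the weak convergence $M_N\to M_\infty$,
\begin{equation}\label{eq:inner products}
\int\La^N_Kf\cdot\La^N_Kg\,dM_N\to\int\La^\infty_Kf\cdot\La^\infty_Kg\,dM_\infty,\qquad f,g\in C_0(E_K).
\end{equation}
Together with the intertwining relations, this carries the symmetry of $T_N(s)$ over to $T_\infty(s)$ on the dense space $\mathcal V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
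For $N<\infty$ the gap is at least $\la$ by Corollary \ref{cor:gap}. Equivalently, $T_N(s)$ multiplies variances by at most $e^{-2\la s}$. By \eqref{eq:inner products} this passes to $\mathcal V$, and hence to $L^2(M_\infty)$.

It remains to show that $-\la$ belongs to the spectrum of the generator $\mathbf L_N$ in $L^2(M_N)$, for every $N\le\infty$. We write $\La=\La^N_1$. It is a contraction from $L^2(M_1)$ to $L^2(M_N)$ that preserves means and intertwines $\mathbf L_1$ with $\mathbf L_N$.

If $f\in\cC_1$ and $f,L_1f\in L^2(M_1)$, then $f$ is in the domain of $\mathbf L_1$. To see this, note that $L_1(\chi_Rf)-\chi_RL_1f$ is supported on the four points $z_\pm q^{-R}$ and $z_\pm q^{-R-1}$. By \eqref{eq:rates} and the symmetry of $m$, its squared norm is at most a constant times the sum of $f^2M_1$ over these points, which tends to $0$.

\smallskip
\emph{The case $\xi>\sqrt\rho$.} By Proposition \ref{prop:eigenfunction} we can add a constant to $\varphi$ so that $\mathbf L_1\varphi=-\la\varphi$. Then $F=\La\varphi$ satisfies $\mathbf L_NF=-\la F$, and we must check that $F\neq0$ in $L^2(M_N)$. For $N<\infty$ this holds because $F$ increases strictly along upward jumps.

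For $N=\infty$, take $X\in\Om_\infty$ in the support of $M_\infty$. We assume that it has a positive particle, the other case being the same. Let $\mathcal U$ be a compact open neighborhood of $X$ on which $x_1^+=x$ is constant. Let $\sigma$ be the map that moves this particle to $x/q$; it is a homeomorphism of $\mathcal U$ onto a compact open set. For $Z\in\mathcal U\cap\Om_n$ we have
\[
\pi_1^+(Z)\ge\prod_{y\in Z,\,y<0}\Big(1+\frac{|y|}x\Big)^{-1},\qquad
\pi_1^-(\sigma Z)\le\prod_{y\in Z,\,y<0}\Big(1+\frac{q|y|}{tx}\Big),
\]
and $\sum_{y\in Z}|y|$ is bounded on $\mathcal U$. So $M_n(\sigma Z)/M_n(Z)=r(Z,\sigma Z)/r(\sigma Z,Z)\ge\delta$, with $\delta>0$ independent of $Z$ and $n$. Letting $n\to\infty$ gives $M_\infty(\sigma\mathcal U')\ge\delta M_\infty(\mathcal U')$ for all compact open $\mathcal U'\subset\mathcal U$. Hence $\sigma X$ is in the support of $M_\infty$ too.

Now apply Lemma \ref{lem:derivative} to configurations in $\Om_n$ that converge to $X$. By Proposition \ref{prop:eigenfunction} and \eqref{eq:limits} we obtain $F(\sigma X)>F(X)$. As $F$ is continuous, it does not vanish almost everywhere.

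\smallskip
\emph{The case $\xi=\sqrt\rho$.} Write $\xi=q^{\eta_0}$, with $0<\eta_0\le1$. For $0<\eta\le\eta_0$ put
\[
f_\eta(x)=(1+x^2)^{\eta/2},\qquad\la_\eta=(1-q^\eta)(1-\rho q^{-\eta}),
\]
so that $\la_{\eta_0}=\la$. By \eqref{eq:ratio w}, $M_1(z_\pm q^{-k})$ is comparable to $\rho^k$ as $k\to\infty$. Hence $f_\eta\in L^2(M_1)$ for $\eta<\eta_0$, the function $f_{\eta_0}$ is integrable, and $\int|x|^{2\eta_0}\,dM_1=\infty$.

The one-particle rates are $1+\mathcal O(1/x)$ and $\rho+\mathcal O(1/x)$ at infinity. Together with Lemma \ref{lem:smooth} this shows that $(L_1+\la_\eta)f_\eta$ is bounded, uniformly in $\eta$. So $\|(\mathbf L_N+\la_\eta)\La f_\eta\|$ stays bounded as $\eta\uparrow\eta_0$. It is therefore enough to prove that $\|\La f_\eta\|\to\infty$. By monotone convergence this means that $\La f_{\eta_0}\notin L^2(M_N)$.

Let $\|X\|=\max_{x\in X}|x|$. The measure $\La(X,\cdot)$ is concentrated on $|y|\le\|X\|$, and its second moment is
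\[
\frac{(t;q)_2}{(t^N;q)_2}P_{(2)|N}(X)=\frac{(t;q)_2}{(t^N;q)_2}\cdot\frac{(1+q)(1-t)p_1^2+(1-q)(1+t)p_2}{2(1-qt)}\ge\delta\|X\|^2
\]
for some $\delta>0$. Since $f_{\eta_0}(y)\ge\|X\|^{\eta_0-2}y^2$ for $|y|\le\|X\|$, we get $\La f_{\eta_0}(X)\ge\delta\|X\|^{\eta_0}$. Finally,
\[
\int\|X\|^{2\eta_0}\,dM_N\ge\int\La\big(|y|^{2\eta_0}\big)\,dM_N=\int|y|^{2\eta_0}\,dM_1=\infty.\qedhere
\]
\end{proof}

\begin{remark}
The operator $L_N$ always has a polynomial eigenfunction of degree one with eigenvalue $-(1-q)(1-\rho/q)$, unless $\rho=q$. In the principal series with $q^2<\rho<q$ this eigenvalue lies strictly inside the spectral gap, and the eigenfunction is not square integrable. So the polynomial eigenvalues alone would predict the wrong rate of convergence.
\end{remark}

\begin{remark}
For $a=b=0$ the gap is $1-q$. For $N=1$ this agrees with \cite{G15}, where the eigenvalues are found to be $q^n-1$, $n\in\N$, and $q^n/(cdz_-z_+)-1$, $n\in\Z$.
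\end{remark}

\end{document}
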